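\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\vb}{\overline{v}}
\newcommand{\hu}{\overline{h}}
\newcommand{\hl}{\underline{h}}
\newcommand{\uu}{\overline{u}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\onehalfspacing

\title{\bf Eliminating Statistical Discrimination\\ in Ratings-Guided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When reviews come only from trade, a group-blind rating system can sustain discrimination between identical groups of sellers. We determine what a platform can achieve without this risk, allowing for every finite-memory rating algorithm, any finite Markov process of quality, and noisy reviews. A single inequality identifies the feasible outcomes that can be approximated by the unique equilibrium of a rating system. The inequality depends on the algorithm only through the speed at which ratings may change between reviews. If ratings change only when a review arrives, then as congestion vanishes, ruling out discrimination costs buyers the entire value of ratings. Above a finite speed, which we compute in closed form for two types, it costs nothing.
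\end{abstract}
\newpage

\section{Introduction}

Online marketplaces have not escaped discrimination by race and other social identities \citep{edelman}. Reviews are their most natural remedy, and there is evidence that reviews help \citep{cui,lambin}. But a seller is reviewed only if she is hired. \citet{ckz}, henceforth CKZ, show that this alone can keep two identical groups apart. If buyers neglect the well-rated sellers of one group, those sellers' ratings grow stale, and stale good ratings justify the neglect.

CKZ establish this possibility for one binary rating rule. They conclude that a platform must either leave buyers no room to interpret ratings or design ratings that offset buyers' interpretations, and they leave the design problem open. The first route can be taken by publishing, at every instant, the posterior implied by a seller's complete dated history. That commits the platform to a single information policy, whereas platforms often have good reasons to pool histories \citep{chehorner,ks,vellodi}. The second route raises the questions of this paper. Is discrimination a defect of one crude rule, or of ratings in general? Which features of a rating system remove it, and at what cost?

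We answer these questions in the directed search market of CKZ, extended to any finite Markov process of seller quality and to noisy reviews. The platform may use any rating algorithm with finite memory, including hidden records, randomization, and timers. One feature of the algorithm turns out to be decisive. Its \emph{speed} is the highest rate at which a displayed rating can change without a new review. The rule of CKZ, an average of the last hundred reviews, and any score recomputed after each transaction all have speed zero. A badge that expires has positive speed.

Our main result is a characterization (Theorem \ref{thm:char}). Let $\uu_\rho(\lambda)$ be the highest payoff that a rating can offer buyers when the speed is at most $\rho$ and there are $\lambda$ buyers per seller. This function has a simple formula. Take any non-discriminatory equilibrium of any such system, in which buyers earn $U$ and the most popular sellers attract $\Lambda$ buyers each. Its outcome can be approximated by systems of speed at most $\rho$ that have no other equilibrium, whatever the groups, if and only if
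\[
\uu_\rho(\lambda)\ge U\qquad\text{for all }\lambda\le\Lambda .
\]
If the inequality fails, every system that delivers the outcome can also trap a group at a low level of trade, and rating that group by a different algorithm does not help (Theorem \ref{thm:trap}). If it holds, a group-blind system removes all unwanted equilibria (Theorem \ref{thm:implement}). This is the harder direction. The system we construct infers from each seller's own history how much attention sellers like her receive, and it makes a rating more selective when the rating is being neglected.

The characterization has two consequences. First, at speed zero fairness can be as costly as abolishing ratings. As congestion among buyers vanishes, the best payoff they can be given without risk of discrimination converges to their payoff with no ratings at all (Proposition \ref{prop:price}). Second, above a finite speed fairness is free: every feasible outcome can be approximately implemented (Theorem \ref{thm:free}). In the two-type economy of CKZ we compute the critical speed exactly. It is positive precisely when the matching elasticity exceeds the threshold that CKZ derived for their own rule, so that threshold governs the whole class of rating algorithms. Letting their good rating expire at the critical speed eliminates discrimination at every market size (Proposition \ref{prop:expire}).

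The theory of statistical discrimination goes back to \citet{phelps}, \citet{arrow}, and \citet{coate}; see \citet{onuchic} for a recent survey. Besides CKZ, \citet{bardhi} and \citet{komiyama} trace discrimination to endogenous learning. Remedies studied in related models include hiring constraints \citep{hu}, subsidies \citep{komiyama}, and promotion of a protected group when users are biased \citep{monachou,smit}. Here buyers are Bayesian and unconstrained, and the only instrument is a rating that ignores identity. The market, the feedback loop, and the role of a non-monotone payoff curve are due to CKZ. What we add is the solution of the design problem.

Within rating design, the closest paper is \citet{ks}. In a market with Markov quality they show that erasing records can prevent a breakdown of trade, and that positive records should be erased early. The idea that good ratings should be short-lived is thus theirs. Their concern is to sustain trade and maximize welfare, while ours is to exclude equilibria that treat groups differently. In this respect our problem is one of full implementation by information design \citep{mot}, in the approximate sense of \citet{abreu}. Our construction borrows two ideas. Making terms depend on participation so as to prevent miscoordination is the logic of insulating tariffs \citep{weyl}. Simulating a function of an unknown probability through Bernstein polynomials comes from the literature on Bernoulli factories \citep{keane,mossel}.

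\section{Model}

We keep the market of CKZ and generalize types, reviews, and ratings.

\paragraph{Players.} A unit mass of sellers is divided into finitely many groups $\ell$, with masses $n_\ell>0$. Group membership is observable, permanent, and unrelated to payoffs. Each seller has a hidden type $\theta$ in a finite set $\Theta$. Types follow an irreducible continuous-time Markov chain with generator $A$ and stationary distribution $\pi$. Measures on $\Theta$ are row vectors, and functions on $\Theta$ are column vectors. There is a mass $Q>0$ of buyers.

\paragraph{Matching.} Each buyer directs his search to a rating and a group. In a submarket with queue length (buyer--seller ratio) $\lambda$, a seller trades at rate $\psi(\lambda)=\lambda^k$ and a buyer at rate $\phi(\lambda)=\lambda^{k-1}$, where $k\in(0,1)$. Congestion among buyers vanishes as $k\to1$. We write
\[
\gamma:=\frac{k}{1-k},\qquad \beta:=\frac1{1-k},
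\]
and often work with the \emph{trading rate} $x=\psi(\lambda)$. In these terms $\lambda=x^{1/k}$ and $\phi(\lambda)=x^{-1/\gamma}$.

\paragraph{Trade.} Trade is instantaneous and takes place at a fixed price. Trading with type $\theta$ gives the buyer $v_\theta$, net of the price. We assume that $v$ is not constant and, as CKZ do, that $\vb:=\pi v>0$. Let $v_{\max}:=\max_\theta v_\theta$. Each trade produces a review $s$ from a finite set, drawn from a distribution $f_\theta$. The distributions $f_\theta$ are pairwise distinct.

The \emph{baseline case} is the economy of CKZ. There are two types, with $v_H>v_L$, and each switches to the other at rate $\delta$. A review reveals the type with probability $\alpha\in(0,1]$ and is otherwise blank.

\paragraph{Ratings.} A \emph{rating system} has a finite set $M$ of records, hidden from buyers, and a map $r$ from records to a finite set $J$ of displayed ratings. When review $s$ arrives, the record moves from $m$ to $m'$ with probability $T_s(m,m')$. Between reviews it moves at rate $R(m,m')$, whatever the type. The \emph{speed} of the system is
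\[
\max_{m\in M}\ \sum_{m':\,r(m')\ne r(m)}R(m,m').
\]
A \emph{$\rho$-system} is a system with speed at most $\rho\ge0$. Transitions that leave the rating unchanged are unrestricted, so even a $0$-system can keep time internally. The \emph{CKZ rule} is the $0$-system that displays $G$ if the last non-blank review revealed $H$, and $B$ otherwise.

We use two devices repeatedly. An \emph{opportunity} is either a review or a ring of an independent Poisson clock of rate $\rho$. A $\rho$-system may wait for the next opportunity and then change the rating. \emph{Thinning} means ignoring each review with a probability that depends on the current rating. It lowers the effective trading rate without affecting the speed.

\paragraph{Belief and Search Decision.} Let $P$ be the distribution of types and records within a group. Write $P_{\theta j}$ for the share with type $\theta$ and rating $j$, and let $P_j:=\sum_\theta P_{\theta j}$. Rating $j$ is \emph{occupied} if $P_j>0$, and its \emph{value} is then $V_j:=\sum_\theta P_{\theta j}v_\theta/P_j$. Searching there yields the flow payoff $\phi(\lambda_j)V_j$. Since $\vb>0$, the highest available payoff $U$ is positive. Since $\phi(0)=\infty$, optimal search amounts to
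\begin{equation}\label{eq:opt}
\lambda_j=(V_j^+/U)^\beta,\quad\text{or equivalently}\quad x_j=(V_j^+/U)^\gamma,\qquad\text{for every occupied }j,
\end{equation}
where $V^+:=\max\{V,0\}$.

\paragraph{Solution Concept.} Given trading rates $x=(x_j)_{j\in J}$, a seller's type and record form a finite Markov chain. A \emph{steady state with payoff $U>0$} is a pair $(x,P)$ such that $P$ is stationary for this chain and \eqref{eq:opt} holds. Rates at unoccupied ratings play no role. The \emph{demand} of a steady state is $\sum_jP_j\lambda_j$. An \emph{equilibrium at $Q$} assigns a steady state to each group, all with the same payoff, so that the demands weighted by $n_\ell$ sum to $Q$.

Types are distributed according to $\pi$ in any steady state, so $\sum_jP_jV_j=\vb$. By Jensen's inequality, demand lies between $(\vb/U)^\beta$ and $(v_{\max}/U)^\beta$. Every equilibrium therefore satisfies
\begin{equation}\label{eq:Ubounds}
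\phi(Q)\vb\le U\le\phi(Q)v_{\max}.
\end{equation}
The lower bound is the payoff in a market without ratings.

A group's \emph{outcome} is the distribution of $(V_j,\lambda_j)$ across its sellers. An equilibrium is \emph{non-discriminatory} if all groups have the same outcome, and \emph{discriminatory} otherwise.\footnote{CKZ compare queue lengths rating by rating. Our positive results establish equality in that sense too. Conversely, if trading rates determine the stationary distribution, then groups with different outcomes must face different queues at some rating that both occupy.} Limits of outcomes are taken in the sense of weak convergence.

\begin{defi}
An outcome $F$ is \emph{$\rho$-feasible at $Q$} if it is the outcome of a non-discriminatory equilibrium at $Q$ of some $\rho$-system. A system \emph{implements $F$ at $Q$} if, however the sellers are divided into groups, every equilibrium at $Q$ gives every group the outcome $F$.
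\end{defi}

Thus the feasible outcomes are those of steady states with demand $Q$. Implementation ranges over all divisions because the platform does not choose the traits on which buyers condition. Theorem \ref{thm:char} shows that the answer is the same if we fix two equal groups, ask only that there be no discrimination, and let the number of buyers vary.

\section{Characterization}

\subsection{Steady-state beliefs}

We first determine how good, and how bad, a rating can be. For $y>0$ let
\[
K_y:=y(yI-A)^{-1}=\int_0^\infty ye^{-yt}e^{tA}\,dt,
\]
the transition matrix of types over an exponential time of rate $y$. Its entries are positive. Let $K_0$ be its limit as $y\to0$, each row of which is $\pi$. Define
\[
\hu(y):=\max_\theta\,(K_yv)_\theta,\qquad \hl(y):=\min_\theta\,(K_yv)_\theta .
\]

\begin{lem}\label{lem:ceiling}
The function $\hu$ is nondecreasing, $\hl$ is nonincreasing, and $\hl(y)<\vb<\hu(y)$ for $y>0$. If $P$ is stationary for a $\rho$-system at rates $x$, then every occupied rating satisfies
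\[
\hl(x_j+\rho)\le V_j\le\hu(x_j+\rho).
\]
\end{lem}

\begin{proof}
For $0\le y<y'$ we have $K_y=\big[\frac y{y'}I+(1-\frac y{y'})K_y\big]K_{y'}$. The matrix in brackets is stochastic, which gives monotonicity. For $y>0$, the vector $K_yv$ has $\pi$-mean $\vb$. It is not constant, because $K_y$ is invertible and fixes constants. This gives the strict inequalities.

Now let $p:=(P_{\theta j})_\theta$ and $y:=x_j+\rho$. Let $\nu^{\rm in}$ and $\nu^{\rm out}$ be the flows of each type into and out of rating $j$. Stationarity gives $pA+\nu^{\rm in}-\nu^{\rm out}=0$. A seller leaves $j$ at rate at most $y$, so $\nu^{\rm out}\le yp$. Hence $p(yI-A)\ge0$. If $y>0$, it follows that $p$ is a nonnegative combination of the rows of $K_y$. If $y=0$, then $-pA$ is nonnegative and sums to zero, so $p$ is proportional to $\pi$. The bounds follow in both cases.
\end{proof}

However noisy the reviews are, a sufficiently selective rating approaches these bounds.

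\begin{lem}\label{lem:tight}
Let $x_0>0$ and $y:=x_j+\rho>0$. For every type $\theta$ and every $\varepsilon>0$, some $\rho$-system with the two ratings $0$ and $j$ has a stationary distribution at rates $(x_0,x_j)$ with $0<P_j<\varepsilon$ and $|V_j-(K_yv)_\theta|<\varepsilon$.
\end{lem}

\begin{proof}
By the law of large numbers there are $N\ge2$ and a set $\mathcal A$ of strings of $N$ reviews whose probability under independent sampling is close to one for type $\theta$ and close to zero for every other type. While it displays $0$, the system collects reviews in a buffer, which a hidden clock empties at rate $\kappa$. When the $N$th review arrives the buffer is emptied, and the seller receives rating $j$ if the string is in $\mathcal A$. At the next opportunity she returns to rating $0$ with an empty buffer.

Let $\sigma$ be the stationary measure of types with rating $0$ and an empty buffer. Let $\Delta_s$ be the diagonal matrix with entries $f_{\theta'}(s)$, and let $K:=K_{x_0+\kappa}$. Solving the balance equations along the buffer, the flow into rating $j$ is
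\[
\nu=x_0\Big(\frac{x_0}{x_0+\kappa}\Big)^{N-1}\sum_{(s_1,\dots,s_N)\in\mathcal A}\sigma\Delta_{s_1}K\Delta_{s_2}\cdots K\Delta_{s_N}.
\]
The measure of types with rating $j$ is $\nu K_y/y$. As $\kappa\to\infty$, the masses with a nonempty buffer and with rating $j$ vanish, so $\sigma\to\pi$. Also $K\to I$. Hence $\nu$, once normalized, converges to the posterior of a fixed type drawn from $\pi$ given a string in $\mathcal A$. By the choice of $\mathcal A$, this posterior is as close as we wish to the point mass at $\theta$.
\end{proof}

We can now define the curve that drives the analysis:
\[
\uu_\rho(\lambda):=\phi(\lambda)\,\hu\big(\psi(\lambda)+\rho\big).
\]
In the baseline case with $\alpha=1$, the curve $\uu_0$ is the payoff from searching for $G$-rated sellers under the CKZ rule. Consider a $\rho$-feasible outcome with payoff $U$ whose longest queue is $\Lambda$. Lemma \ref{lem:ceiling} gives
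\begin{equation}\label{eq:top}
\uu_\rho(\Lambda)\ge U.
\end{equation}
The outcome satisfies the \emph{no-trap condition} if the same is true of every shorter queue:
\begin{equation}\label{eq:NT}
\uu_\rho(\lambda)\ge U\qquad\text{for all }\lambda\in(0,\Lambda].\tag{NT}
\end{equation}

\subsection{Discriminatory equilibrium}

To construct equilibria of an arbitrary system, we cap the attention that a group receives and then show that the cap does not bind. A steady state \emph{capped at $\hat\lambda>0$} is defined as before, with \eqref{eq:opt} replaced by $\lambda_j=\min\{\hat\lambda,(V_j^+/U)^\beta\}$.

\begin{lem}\label{lem:cap}
Fix $\hat\lambda>0$, and let each group be rated by some $\rho$-system.
\begin{enumerate}
\item[(a)] A capped steady state exists for every payoff $U>0$.
\item[(b)] For every $Q$ and all group sizes, the market can be cleared at a common payoff with group $1$ in a steady state and the other groups, if any, in capped steady states. In particular, every system has a non-discriminatory equilibrium at every $Q$.
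\item[(c)] If $\uu_\rho(\hat\lambda)<U$, a capped steady state with payoff $U$ is a steady state, and all its sellers face queues shorter than $\hat\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For (b), consider profiles $P=(P^\ell)$ of distributions of types and records, each with type marginal $\pi$. Compute total demand from \eqref{eq:opt} for group $1$ and from its capped version for the others. This quantity is continuous in $(P,U)$, because values are bounded, and it decreases strictly from $\infty$ to $0$ in $U$. It therefore equals $Q$ at a unique payoff $U(P)$, which is continuous and hence bounded away from zero. So the prescribed queues lie in a fixed interval $[0,B]$.

To each pair $(\lambda,P)$ with queues in $[0,B]$, assign all pairs $(\lambda',P')$ such that $P'$ is stationary given $\lambda$, and $\lambda'$ takes the values prescribed by $P$ and $U(P)$ at occupied ratings and any values in $[0,B]$ elsewhere. This correspondence has a closed graph and nonempty convex values, so Kakutani's theorem gives a fixed point. With a single group we obtain a steady state with demand $Q$, which can then be assigned to any number of groups. Part (a) follows from the same argument with $U$ held fixed.

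For (c), suppose $\lambda_j=\hat\lambda$ at an occupied rating. Then $\hat\lambda\le(V_j^+/U)^\beta$. By Lemma \ref{lem:ceiling}, $U\le\phi(\hat\lambda)V_j\le\uu_\rho(\hat\lambda)$, a contradiction.
\end{proof}

Say that an equilibrium with two groups \emph{traps group $2$ below $\hat\lambda$} if all sellers in group $2$ face queues shorter than $\hat\lambda$, while a positive share of group $1$ faces queues longer than $\hat\lambda$.

\begin{thm}\label{thm:trap}
Suppose a $\rho$-system has a non-discriminatory equilibrium at $Q$ whose outcome $F$ violates \eqref{eq:NT} at $\hat\lambda$.
\begin{enumerate}
\item[(a)] For any group sizes $(n_1,n_2)$, there is $Q'\in[n_1Q,\ n_1Q+n_2\hat\lambda]$ at which some equilibrium traps group $2$ below $\hat\lambda$.
\item[(b)] If $F$ is the system's only non-discriminatory outcome at $Q$, then for all sufficiently small $n_2$, some equilibrium at $Q$ itself traps group $2$ below $\hat\lambda$.
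\end{enumerate}
Both statements remain true if group $2$ is rated by any other $\rho$-system.
\end{thm}

\begin{proof}
Let $F$ have payoff $U$ and longest queue $\Lambda$. We have $\uu_\rho(\hat\lambda)<U$, and so $\hat\lambda<\Lambda$ by \eqref{eq:top}. For (a), leave group $1$ in the given steady state. By Lemma \ref{lem:cap}(a) and (c), group $2$ has a steady state with payoff $U$ and all queues below $\hat\lambda$. Let $Q'$ be the total demand.

For (b), take for each $n_2$ the profile given by Lemma \ref{lem:cap}(b), with payoff $U(n_2)$. Since $n_1(\vb/U(n_2))^\beta\le Q\le(v_{\max}/U(n_2))^\beta$, these payoffs stay in a compact subset of $(0,\infty)$ as $n_2\to0$, and the queues can be taken to be bounded. Every limit point of group $1$'s steady states is a steady state with demand $Q$. It therefore has outcome $F$ and payoff $U$. Hence, for all small $n_2$, we have $U(n_2)>\uu_\rho(\hat\lambda)$, and a positive share of group $1$ faces queues above $\hat\lambda$. By Lemma \ref{lem:cap}(c), the profile is an equilibrium that traps group $2$.
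\end{proof}

The reason no algorithm escapes is that a rating cannot be withdrawn at a rate higher than $x_j+\rho$. Even a platform that observed types perfectly would have to leave good ratings on neglected sellers whose quality had since declined. If \eqref{eq:NT} fails at $\hat\lambda$, this decay is severe enough that no rating is worth a queue of exactly $\hat\lambda$, and a group can be held below that level.

\subsection{Conditioning on attention}

A group-blind system does not know how much attention a seller's group receives. It can, however, measure how often the seller herself trades under each rating. The next lemma shows that this is just as good.

Fix ratings $J=\{0,1,\dots,n\}$ and a box $X=[\xl,\xu]^J$ of trading rates, where $0\le\xl<\xu$ and $\xl+\rho>0$. On $X$, opportunities arrive at a positive rate. Call a $\rho$-system $S$ with ratings in $J$ \emph{regular} if its chain has a single closed class at every $x\in X$. Its stationary shares $P^S(x)=(P_{\theta j}^S(x))\in\R^{\Theta\times J}$ are then unique, and they are rational functions of $x$ with no pole on $X$. By $C^1(X)$ we mean restrictions to $X$ of continuously differentiable functions, with uniform convergence of values and first derivatives.

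\begin{lem}\label{lem:mix}${}$
\begin{enumerate}
\item[(a)] Let $P$ be stationary at $x\in X$ for any $\rho$-system with ratings in $J$. Then $(P_{\theta j})$ lies in the closed convex hull of $\{P^S(x):S\text{ regular}\}$.
\item[(b)] Let $(S^a)$ be finitely many regular systems, and let $w_a\in C^1(X)$ be nonnegative weights that sum to one. Then $x\mapsto\sum_aw_a(x)P^{S^a}(x)$ is a limit in $C^1(X)$ of maps $P^S$ with $S$ regular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $P$ is supported on one closed class. Since the type can move freely while the record stays put, this class has the form $\Theta\times C$. Fix $m_0\in C$. Add a hidden alarm of rate $\varepsilon$ that freezes the record until the next opportunity and then resets it to $m_0$. The new system is regular. At $x$, its stationary distribution lives on $\Theta\times C$ and on frozen records, and the latter have mass at most $\varepsilon/(\xl+\rho)$. Every limit point as $\varepsilon\to0$ is thus stationary for the original chain on $\Theta\times C$, and so equals $P$.

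(b) After a small perturbation we may assume that the weights are positive. Use the coordinates $q_j:=x_j/(1+x_j)$, extend the weights to positive $C^1$ functions of $q\in[0,1]^J$, and normalize them to sum to one. Given $N$ and $\varepsilon$, the system $S$ repeats the following cycle.
\begin{itemize}
\item \emph{Test.} For $j=0,\dots,n$ in turn, display $j$ and hold $N$ successive races between the next review and a hidden clock of rate one. Let $N_j$ be the number of races won by a review. To pass from one rating to the next, wait for an opportunity.
\item \emph{Run.} Draw $a$ with probability $w_a(N_0/N,\dots,N_n/N)$. At the next opportunity, start $S^a$ from a fixed record, and run it until a hidden alarm of rate $\varepsilon$ rings.
\item \emph{Wait.} Keep the current rating until the next opportunity, and then begin a new cycle.
\end{itemize}
This is a $\rho$-system. It is regular because the start of a cycle can be reached from every record.

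The counts $N_j$ are independent binomial variables with parameters $(N,q_j)$, whatever the seller's type. So $a$ is drawn with probability $b_a(x):=\mathbb E\,w_a(N_0/N,\dots,N_n/N)$, the Bernstein polynomial of $w_a$. Its derivative in $q_j$ is the expectation of a difference quotient of $w_a$ with step $1/N$, where the $j$th count is now binomial with parameters $(N-1,q_j)$. By Chebyshev's inequality and uniform continuity, $b_a\to w_a$ in $C^1(X)$ as $N\to\infty$. It remains to show that, for fixed $N$, $P^S\to\sum_ab_aP^{S^a}$ in $C^1(X)$ as $\varepsilon\to0$.

Let $\mathcal L_a(x)$ be the generator of the chain of $S^a$, and let $\Pi_a(x)$ be the matrix each of whose rows is its stationary distribution. The transition matrix over a run is
\[
C_a:=\varepsilon(\varepsilon I-\mathcal L_a)^{-1}=\Pi_a+\varepsilon(\varepsilon I-\mathcal L_a+\Pi_a)^{-1}(I-\Pi_a),
\]
and the expected occupation times during the run are $C_a/\varepsilon$. By regularity, zero is a simple eigenvalue of $\mathcal L_a$. So the last expression is smooth in $(x,\varepsilon)\in X\times[0,1]$, and it equals $\Pi_a$ at $\varepsilon=0$.

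Let the matrix $E_a(x)$ give, for each type at the start of a cycle, the probability of drawing $a$ and starting the run with each type and record. Its row sums are $b_a(x)$. Let $B_a(x)$ be the transition matrix from the end of the run to the type at the start of the next cycle. Its rows are rows of the matrices $K_{x_j+\rho}$, so its entries are positive. Types at the starts of successive cycles thus form a Markov chain whose transition matrix $\sum_aE_aC_aB_a$ is positive and smooth on $X\times[0,1]$. Its stationary distribution $\sigma(x,\varepsilon)$ is therefore smooth as well.

The stationary distribution of $S$ is proportional to the expected occupation times over a cycle started from $\sigma$. Multiply these times by $\varepsilon$. Run $a$ then contributes $\sigma E_aC_a$, and these contributions have total mass one. The rest of the cycle contributes $\varepsilon$ times a nonnegative smooth function. Hence $P^S$ extends smoothly to $X\times[0,1]$. Since $\sigma E_a\Pi_a$ is $b_a$ times the stationary distribution of $S^a$, the value at $\varepsilon=0$ is $\sum_ab_aP^{S^a}$.
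\end{proof}

\subsection{Non-discriminatory implementation}

We now show that the trap in Theorem \ref{thm:trap} is the only obstacle to fairness.

\begin{thm}\label{thm:implement}
Let $F$ be $\rho$-feasible at $Q$ and satisfy \eqref{eq:NT}, and let $\mathcal Q\subset(0,\infty)$ be a compact interval containing $Q$. Then there is a $\rho$-system with the following properties.
\begin{itemize}
\item For every $Q'\in\mathcal Q$ and every division into groups, there is exactly one equilibrium, and all groups face the same queue at each rating.
\item The equilibrium outcome at $Q$ lies in any prescribed neighborhood of $F$.
\end{itemize}
\end{thm}

\begin{proof}
Let $F$ come from a steady state $(x^*,P^*)$ of a $\rho$-system $S^*$, with payoff $U^*$ and values $V_j^*$. Merging any unoccupied ratings into an occupied one, we may assume that the ratings are $1,\dots,n$ and that all are occupied. If every $V_j^*$ equals $\vb$, the system with a single record proves the theorem. Otherwise Jensen's inequality is strict:
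\begin{equation}\label{eq:jensen}
(\vb/U^*)^\beta<Q.
\end{equation}
We add a default rating $0$. We first specify how the share and value of each rating should ideally depend on the trading rates, and then approximate this dependence by an actual system.

\step{Step 1: Bounds on trading rates.}
Let $\mathcal U=[U_-,U_+]\subset(0,\infty)$ contain $[U^*/2,U^*]$ and all payoffs that \eqref{eq:Ubounds} allows for buyer masses in $\mathcal Q$. Set
\[
\xu:=(v_{\max}/U_-)^\gamma,\qquad x^\circ:=\big(\vb/(2U_+)\big)^\gamma .
\]
If $\rho>0$, let $\xl:=0$. If $\rho=0$, choose $\xl\in(0,x^\circ]$ with $\hl(\xl)\ge\vb/2$. In any steady state of a $\rho$-system with payoff in $\mathcal U$, every occupied rating has $x_j\in[\xl,\xu]$. Indeed, when $\rho=0$, a rate $x_j<\xl$ would give $V_j\ge\vb/2$ by Lemma \ref{lem:ceiling}, and hence $x_j\ge x^\circ$. Let $X:=[\xl,\xu]^{\{0,\dots,n\}}$ and $X':=\{x\in X:x_0\ge x^\circ/2\}$.

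\step{Step 2: Ideal values.}
Fix $\eta\in(0,1/2)$, and let
\[
U_1:=(1-\eta)U^*,\qquad \widetilde V_j:=(1-\eta)V_j^*+\eta\vb.
\]
We take $\eta$ small enough that no $\widetilde V_j$ is zero and, using \eqref{eq:jensen}, that $(\vb/U_1)^\beta<Q$. For $j\ge1$ and $t\ge0$, define
\[
g_j(t):=\begin{cases}\max\{\vb,\ U^*t^{1/\gamma}\}&\text{if }t<x_j^*,\\ V_j^*&\text{if }t\ge x_j^*.\end{cases}
\]
Then $\hl(t+\rho)\le g_j(t)\le\hu(t+\rho)$ for all $t$. For $t\ge x_j^*$ this follows from Lemma \ref{lem:ceiling}. For $t<x_j^*$ it follows from \eqref{eq:NT}, and this is the only use of that condition. If $x_j^*>0$, then $g_j$ is positive and $t^{-1/\gamma}g_j(t)$ is nonincreasing, since it is at least $U^*$ to the left of $x_j^*$ and equals $U^*$ at $x_j^*$. If $x_j^*=0$, then $g_j$ is constant.

Take a smooth probability density $\varphi$ supported in $[0,\varepsilon]$, and put
\[
G_j(t):=\eta\vb+(1-\eta)\int g_j(te^\tau)\varphi(\tau)\,d\tau .
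\]
This function is smooth on $[0,\infty)$, being a convolution in $\log t$ and constant near zero. For small $\varepsilon$ it has three properties.
\begin{enumerate}
\item[(G1)] $\hl(t+\rho)<G_j(t)<\hu(t+\rho)$ for $t\in[\xl,\xu]$.
\item[(G2)] $G_j(t)=\widetilde V_j$ for $t\ge x_j^*$.
\item[(G3)] Either $G_j$ is a negative constant, in which case we call $j$ \emph{idle}, or $G_j$ is bounded below by a positive constant and $t^{-1/\gamma}G_j(t)$ has a strictly negative derivative.
\end{enumerate}
For (G1), note that $G_j(t)\le\eta\vb+(1-\eta)\hu(te^\varepsilon+\rho)$, that $\hu$ is continuous, and that $\hu(t+\rho)-\vb$ is bounded away from zero on $[\xl,\xu]$. The lower bound is symmetric. Property (G2) is immediate. Property (G3) holds if $x_j^*=0$ because $G_j\equiv\widetilde V_j\ne0$. If $x_j^*>0$, it holds because $t^{-1/\gamma}G_j(t)$ is the sum of $\eta\vb t^{-1/\gamma}$ and a positive nonincreasing function.

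By (G3), the equation $t=(G_j(t)^+/U)^\gamma$ has a unique solution $\xi_j(U)$, which is smooth and nonincreasing in $U$. For idle ratings $\xi_j\equiv0$.

\step{Step 3: Ideal shares.}
Summarize a distribution $P$ by $z(P):=(P_j,P_jV_j)_{j=1}^n\in\R^{2n}$. This map is linear, and it also determines the share and value of rating $0$. Let $Z(x)$ be the closed convex hull of $\{z(P^S(x)):S\text{ regular}\}$. By Lemma \ref{lem:mix}(a), it contains $z(P)$ whenever $P$ is stationary at $x$ for a $\rho$-system. In particular it contains the origin, which comes from the system that always displays $0$. Define
\[
\zeta(x):=\big(P_j^*,\ P_j^*G_j(x_j)\big)_{j=1}^n .
\]
We establish two facts.

First, \emph{there is $\overline\omega>0$ such that $\omega\zeta(x)$ is interior to $Z(x)$ for all $x\in X'$ and $\omega\in(0,\overline\omega]$.} Fix $x\in X'$. By (G1) and Lemma \ref{lem:tight}, for each $j$ the set $Z(x)$ contains two vectors that vanish outside the $j$th pair of coordinates, have positive shares, and have values on opposite sides of $G_j(x_j)$. These $2n$ vectors form a basis in which $\zeta(x)$ has positive coordinates. Hence $\omega\zeta(x)$ is interior for some $\omega>0$. An interior point of $Z(x)$ is interior to the convex hull of finitely many vectors $z(P^S(x))$ with $S$ regular, so by continuity the same $\omega$ works near $x$. Smaller positive $\omega$ work too, since $0\in Z(x)$. Compactness of $X'$ gives $\overline\omega$.

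Second, \emph{if $x\in X$ and $x_j\ge x_j^*$ for all $j\ge1$, then $\zeta(x)\in Z(x)$.} Thinning $S^*$ down to the rates $x_j^*$ makes $P^*$ stationary at $x$. Give $z(P^*)$ the weight $1-\eta$, and give the system that always displays $j$ the weight $\eta P_j^*$. By (G2), the resulting combination is $\zeta(x)$.

If $x_j^*>0$, then $\xi_j(U_1)=(\widetilde V_j/U_1)^\gamma>x_j^*$. For each such $j$, choose a smooth nondecreasing function $\chi_j$ that is zero up to $x_j^*$ and one from $\xi_j(U_1)$ on. Since $\sum_jP_j^*(x_j^*)^{1/k}=Q$, we can also choose $\omega_1<1$ with
\begin{equation}\label{eq:omega1}
\omega_1\sum_{j\ge1}P_j^*\,\xi_j(U_1)^{1/k}>Q .
\end{equation}
For a small positive $\omega_0<\min\{\overline\omega,\omega_1\}$, let
\[
\omega(x):=\omega_0+(\omega_1-\omega_0)\prod_{j:\,x_j^*>0}\chi_j(x_j).
\]
Wherever $\omega(x)>\omega_0$, the second fact applies, and $\omega(x)\zeta(x)$ lies strictly between the interior point $\omega_0\zeta(x)$ and the point $\zeta(x)$ of $Z(x)$. Thus
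\begin{equation}\label{eq:interior}
\omega(x)\zeta(x)\text{ is interior to }Z(x)\text{ for every }x\in X'.
\end{equation}

The \emph{ideal market} is the one described by $\omega(x)\zeta(x)$. In it, rating $j\ge1$ has share $\omega(x)P_j^*$ and value $G_j(x_j)$. Rating $0$ has share $1-\omega(x)$ and value
\begin{equation}\label{eq:G0}
G_0(x):=\vb-\frac{\omega(x)}{1-\omega(x)}\Big[\sum_{j\ge1}P_j^*G_j(x_j)-\vb\Big].
\end{equation}
This value does not depend on $x_0$. By (G2), the bracket vanishes wherever $\omega(x)\ne\omega_0$. So $G_0\ge\frac34\vb$ everywhere if $\omega_0$ is small.

\step{Step 4: Equilibrium of the ideal market.}
For each $U$, condition \eqref{eq:opt} has exactly one solution $\xi(U)$ in the ideal market. It is given by $x_j=\xi_j(U)$ for $j\ge1$ and $x_0=(G_0(x)/U)^\gamma$. Let $D(U)$ be the resulting demand, a smooth function of $U$. Define
\[
U_2:=U^*\min_{j:\,x_j^*>0}\widetilde V_j/V_j^*\in(U_1,U^*),
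\]
where the upper bound holds because some $V_j^*$ exceeds $\vb$.

For $U\le U_2$ we have $\xi_j(U)\ge x_j^*$ for all $j\ge1$. The values are then $\widetilde V_j$ and $\vb$, and
\begin{equation}\label{eq:D}
D(U)=U^{-\beta}\Big[\vb^\beta+\omega(\xi(U))\,(\Gamma-\vb^\beta)\Big],\qquad\text{where }\Gamma:=\sum_{j\ge1}P_j^*(\widetilde V_j^+)^\beta\ge\vb^\beta .
\end{equation}
Since $\omega(\xi(U))$ is nonincreasing, $D'<0$ on this range. For $U\ge U_2$ we have $\omega(\xi(U))=\omega_0$. The functions $\xi_1,\dots,\xi_n$ do not depend on $\omega_0$, so $D(U)\to(\vb/U)^\beta$ in $C^1([U_2,U_+])$ as $\omega_0\to0$. Fix $\omega_0$ small enough that $D'<0$ on all of $\mathcal U$ and $D(U_2)<Q$.

By \eqref{eq:omega1}, $D(U_1)>Q$. So the ideal market clears at $Q$ with a payoff in $(U_1,U_2)$. As $\eta\to0$, this payoff tends to $U^*$, each $\widetilde V_j$ tends to $V_j^*$, and $\Gamma$ tends to $Q(U^*)^\beta$. By \eqref{eq:jensen} and \eqref{eq:D}, the equilibrium value of $\omega$ must then tend to one. Hence the ideal outcome at $Q$ converges to $F$. Fix $\eta$ so that it lies in the interior of the prescribed neighborhood.

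\step{Step 5: An actual system.}
Fix $x\in X'$. By \eqref{eq:interior}, $\omega(x)\zeta(x)$ is interior to a simplex whose vertices are finite convex combinations of vectors $z(P^S(x))$ with $S$ regular. The same combinations work near $x$, and the barycentric coordinates vary smoothly. A partition of unity on the compact set $X'$ therefore yields finitely many regular systems $S^a$ and smooth weights $w_a$ such that $\sum_aw_a(x)z(P^{S^a}(x))=\omega(x)\zeta(x)$ on $X'$.

Multiply these weights by a smooth cutoff $\chi_0(x_0)\in[0,1]$ that is zero for $x_0\le2x^\circ/3$ and one for $x_0\ge x^\circ$. Give the remaining weight to the system that always displays $0$. By Lemma \ref{lem:mix}(b), there are regular systems $S_N$ with
\[
z(P^{S_N})\to\chi_0\,\omega\,\zeta\qquad\text{in }C^1(X).
\]
The cutoff only moves the value \eqref{eq:G0} toward $\vb$. So for large $N$, rating $0$ is occupied and has value at least $\vb/2$ throughout $X$. On $\{x\in X:x_0\ge x^\circ\}$, all shares are bounded away from zero, and shares and values converge in $C^1$ to those of the ideal market.

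\step{Step 6: Uniqueness.}
Let $N$ be large, and consider a steady state of $S_N$ with payoff $U\in\mathcal U$. By Step 1 we may take $x\in X$, resetting the rates of any unoccupied ratings. Step 5 then gives $x_0\ge x^\circ$, so in fact every rating is occupied. By (G3), idle ratings have $x_j=0$, and the other rates are bounded below by a positive constant that does not depend on $N$. Thus $(x,U)$ lies in a fixed compact box and solves
\begin{equation}\label{eq:system}
x_j^{-1/\gamma}V_j(x)=U\qquad\text{for }j=0\text{ and every non-idle }j\ge1 .
\end{equation}
On this box, the left sides of \eqref{eq:system} and the demand $\sum_jP_j(x)x_j^{1/k}$ converge in $C^1$ to their ideal counterparts.

We claim that for large $N$, two distinct steady states with payoffs in $\mathcal U$ differ in both payoff and demand. Otherwise, along a subsequence, there are distinct solutions $(x^N,U^N)$ and $(\tilde x^N,\tilde U^N)$ that always have equal payoffs or always have equal demands. Pass to a further subsequence along which both solutions converge and their normalized difference converges to a unit vector $(dx,dU)$. The two limits solve the ideal equations and have the same payoff or the same demand. Since $D$ is strictly decreasing, they are the same point $(\xi(U),U)$.

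By the mean value theorem and $C^1$ convergence, $(dx,dU)$ solves the linearization of the ideal version of \eqref{eq:system} at that point. Moreover, either $dU=0$ or ideal demand has zero derivative in the direction $dx$. The ideal Jacobian of \eqref{eq:system} in the non-idle rates is triangular with a nonzero diagonal, by (G3) and \eqref{eq:G0}. Hence $dx=\xi'(U)\,dU$. It follows that $dU\ne0$ and that the derivative of demand is $D'(U)\,dU\ne0$. This contradiction proves the claim.

Now consider any equilibrium of $S_N$ at $Q'\in\mathcal Q$. Its payoff lies in $\mathcal U$ and is common to all groups, so by the claim all groups are in the same steady state. That steady state has demand $Q'$, so it is unique. It exists by Lemma \ref{lem:cap}(b). Finally, any limit point of the equilibria at $Q$ as $N\to\infty$ solves the ideal equations with demand $Q$. Their outcomes therefore lie in the prescribed neighborhood for large $N$.
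\end{proof}

The system reverses the feedback loop of CKZ. Suppose buyers neglect the well-rated sellers of some group. Each member's own history reveals the neglect. The system responds by awarding her the good rating rarely, and only on strong and recent evidence. By \eqref{eq:NT}, this keeps the rating valuable enough to attract more buyers, so the neglect cannot persist. In equilibrium the correction is hardly needed, and the market is close to the target.

\subsection{Implementable outcomes}

Combining the two theorems gives our main result.

\begin{thm}\label{thm:char}
Let $F$ be $\rho$-feasible at $Q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ satisfies \eqref{eq:NT}.
\item[(ii)] $F$ is a limit of outcomes implemented at $Q$ by $\rho$-systems.
\item[(iii)] For every compact interval $\mathcal Q\subset(0,\infty)$ containing $Q$, $F$ is a limit of equilibrium outcomes at $Q$ of $\rho$-systems that, with two groups of equal size, have no discriminatory equilibrium at any $Q'\in\mathcal Q$.
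\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:implement}, (i) implies (ii) and (iii). Suppose $F$ violates \eqref{eq:NT} at $\hat\lambda$, so that $\hat\lambda<\Lambda$ by \eqref{eq:top}. Outcomes feasible at $Q$ have uniformly bounded supports by \eqref{eq:Ubounds}, and their payoff equals $Q^{-1}\int\psi(\lambda)V\,dF$. Hence every feasible outcome close enough to $F$ has a payoff above $\uu_\rho(\hat\lambda)$ and some queue longer than $\hat\lambda$. It too violates \eqref{eq:NT} at $\hat\lambda$. Theorem \ref{thm:trap}(b) then rules out (ii). Theorem \ref{thm:trap}(a), with $\mathcal Q=[Q/2,\,Q+\hat\lambda]$, rules out (iii).
\end{proof}

Say that \emph{fairness is free at speed $\rho$} if, at every $Q$, every $\rho$-feasible outcome satisfies these conditions. A platform with any continuous objective then loses nothing, in the supremum, by insisting on a unique and non-discriminatory equilibrium. For the baseline case, recall the threshold of CKZ,
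\[
\underline k:=\frac12\Big(1+\sqrt{1-\tfrac{v_H-v_L}{2v_H}}\Big),
\]
above which their rule admits discriminatory equilibria.

\begin{thm}\label{thm:free}
Fairness is free at speed $\rho$ if and only if $\uu_\rho$ is nonincreasing. This holds whenever $\rho\ge\gamma\|Av\|_\infty/(4\vb)$. In the baseline case, it holds if and only if
\[
\rho\ge\rho^*:=\begin{cases}0&\text{if }k\le\underline k,\\[1mm] \delta\Big(\dfrac{v_H-v_L}{4k(1-k)\,v_H}-2\Big)&\text{if }k>\underline k.\end{cases}
\]
\end{thm}

\begin{proof}
If $\uu_\rho$ is nonincreasing, then \eqref{eq:top} implies \eqref{eq:NT}. Otherwise there are $\hat\lambda<\lambda'$ with $\uu_\rho(\hat\lambda)<\uu_\rho(\lambda')$. Apply Lemma \ref{lem:tight} with $x_1=\psi(\lambda')$ and $x_0=(\vb/(2\uu_\rho(\lambda')))^\gamma$. It yields a system with $V_0\ge\vb/2$ and
\[
U:=\phi(\lambda')V_1\in\big(\uu_\rho(\hat\lambda),\ \uu_\rho(\lambda')\big].
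\]
The rate $(V_0/U)^\gamma$ that \eqref{eq:opt} prescribes for rating $0$ is at least $x_0$. Thinning it down to $x_0$ gives a steady state with payoff $U$. Its outcome is feasible when $Q$ equals its demand, and it violates \eqref{eq:NT}.

Next, the derivative of $K_yv$ is $-(yI-A)^{-2}Av$, whose norm is at most $\|Av\|_\infty/y^2$. For $\rho>0$, the elasticity of $\hu(x+\rho)$ with respect to $x$ is thus almost everywhere at most
\[
\frac{x\|Av\|_\infty}{(x+\rho)^2\,\vb}\le\frac{\|Av\|_\infty}{4\rho\vb}.
\]
If this bound is at most $1/\gamma$, the locally Lipschitz function $x^{-1/\gamma}\hu(x+\rho)$ is nonincreasing.

In the baseline case,
\begin{equation}\label{eq:hbase}
\hu(y)-\vb=\vb-\hl(y)=\frac{y}{y+2\delta}\,(v_H-\vb).
\end{equation}
Let $b:=\rho+2\delta$ and $c:=\delta(v_H-v_L)/v_H$. Then $c<2\delta$ because $\vb>0$, and $\hu(x+\rho)=v_H(1-c/(x+b))$. The derivative of $\uu_\rho$ has the sign of
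\begin{equation}\label{eq:quad}
\gamma cx-(x+b)(x+b-c).
\end{equation}
This is nonpositive for all $x>0$ if and only if $\gamma c\le(\sqrt b+\sqrt{b-c})^2$. The inequality always holds when $k\le1/2$. When $k>1/2$, it holds if and only if $b\ge c/(4k(1-k))$. Finally, for $k>1/2$ we have $c/(4k(1-k))>2\delta$ exactly when $k>\underline k$.
\end{proof}

Speed helps because it keeps ratings fresh independently of buyers' attention, so attention matters less for what a rating means. The required speed can be modest. If $v_L=0$ and $k=0.9$, then $\rho^*=7\delta/9$, which is below the rate at which quality itself changes. The review distributions do not enter $\uu_\rho$. More accurate reviews may enlarge the feasible set, but they never relax \eqref{eq:NT}.

\section{Discussions}

\subsection{The Price of Fairness}

How much do buyers lose when the speed is too low? Let $W_\rho(Q)$ be the supremum of their payoff over $\rho$-feasible outcomes, and let $W_\rho^{\rm fair}(Q)$ be the supremum over outcomes implemented by $\rho$-systems. In the baseline case with $\rho<\rho^*$, the quadratic \eqref{eq:quad} has two positive roots, so $\uu_\rho$ falls, rises, and falls again. Let $\underline\lambda$ be its local minimizer.

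\begin{prop}\label{prop:price}
Fix $\rho\ge0$ and $Q>0$.
\begin{enumerate}
\item[(a)] $W_\rho^{\rm fair}(Q)\le\min_{\lambda\in(0,Q]}\uu_\rho(\lambda)$. Consequently $\limsup_{k\to1}W_\rho^{\rm fair}(Q)\le\hu(\rho)$, and $\lim_{k\to1}W_0^{\rm fair}(Q)=\vb$.
\item[(b)] In the baseline case, if $\rho<\rho^*$ and $Q\ge\underline\lambda$, then $W_\rho^{\rm fair}(Q)=\min\{W_\rho(Q),\ \uu_\rho(\underline\lambda)\}$.
\item[(c)] In the baseline case, as $k\to1$,
\[
W_\rho^{\rm fair}(Q)\to\vb+\frac{\rho}{\rho+2\delta}\,(v_H-\vb),\qquad\text{while}\qquad W_\rho(Q)\to\begin{cases}\sqrt{\vb\,v_H}&\text{if }\rho=0,\\ v_H&\text{if }\rho>0.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:char}, $W_\rho^{\rm fair}(Q)$ is the supremum of $U$ over feasible outcomes that satisfy \eqref{eq:NT}.

(a) The average queue is $Q$, so $\Lambda\ge Q$, and \eqref{eq:NT} gives the bound. For fixed $\lambda$, $\uu_\rho(\lambda)\to\hu(\lambda+\rho)$ as $k\to1$. Now let $\lambda\to0$. When $\rho=0$, the system with a single record gives the matching lower bound $\phi(Q)\vb\to\vb$.

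(b) We first note a dilution property: \emph{if a $\rho$-system has a steady state with payoff $U$ and demand at least $Q$, then every $U'\in[\phi(Q)\vb,U]$ is the payoff of an outcome that is $\rho$-feasible at $Q$.} Indeed, keeping each review with probability $(U'/U)^\gamma$ gives a steady state with payoff $U'$, the same $P$, and weakly larger demand. Now add an isolated record with a rating of its own. Sellers there face the queue $(\vb/U')^\beta\le Q$, and placing a suitable share of sellers there brings demand to $Q$.

The minimum of $\uu_\rho$ on $(0,\Lambda]$ is attained at $\underline\lambda$ or at $\Lambda$. By \eqref{eq:top}, every feasible outcome with $U\le\uu_\rho(\underline\lambda)$ therefore satisfies \eqref{eq:NT}. Since $\uu_\rho(\underline\lambda)\ge\phi(Q)\vb$, dilution gives the lower bound in (b). Part (a) gives the upper bound.

(c) Suppose $\rho>0$. Consider the system that promotes $B$ to $G$ at rate $\rho$, ignores reviews at $B$, and demotes $G$ to $B$ after a review that reveals $L$. Its balance equations give $\alpha x_GP_{LG}=\rho P_B\le\rho$ and $\delta P_{HG}\ge\rho P_{HB}=\rho(\frac12-P_{HG})$. Hence $V_G\to v_H$ and $P_Gx_G\to\infty$ as $x_G\to\infty$. Fix a large $x_G\ge1$. Since $x_B$ does not affect $P$, we obtain a steady state with demand at least $Q$ and payoff $x_G^{-1/\gamma}V_G$, which tends to $V_G$ as $k\to1$. Dilution and \eqref{eq:Ubounds} give $W_\rho(Q)\to v_H$.

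Suppose $\rho=0$. Under the CKZ rule, $V_G=\hu(\alpha x_G)$ and $V_B=\hl(\alpha x_B)$. Fix $U\in(\vb,\sqrt{\vb v_H})$, and take the steady state with the largest solution $x_G$ of \eqref{eq:opt}. For any $w\in(U,v_H)$ and $k$ close to one, buyers would earn more than $U$ at the rate $(w/U)^\gamma$, so $x_G$ exceeds that rate. Thus $x_G^{1/\gamma}\to v_H/U$. Also $x_B\le(\vb/U)^\gamma\to0$, so $V_B\to\vb$ and $x_B^{1/\gamma}\to\vb/U$. By \eqref{eq:hbase},
\[
\frac{P_G}{P_B}=\frac{\vb-V_B}{V_G-\vb}\sim\frac{\alpha x_B}{2\delta}.
\]
It follows that $(P_G\lambda_G)^{1/\gamma}\to\vb v_H/U^2>1$. Demand diverges, and dilution gives $\liminf W_0(Q)\ge U$.

Conversely, in a steady state of any $0$-system, a rating with $V_j<\vb$ has $x_j\le(\vb/U)^\gamma$. By Lemma \ref{lem:ceiling} and \eqref{eq:hbase},
\[
\sum_jP_j(V_j-\vb)^+=\sum_jP_j(\vb-V_j)^+\le\frac{v_H-\vb}{2\delta}\Big(\frac{\vb}U\Big)^\gamma .
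\]
Convexity gives $(V_j^+)^\beta\le\vb^\beta+v_H^\beta(V_j-\vb)^+/(v_H-\vb)$. So demand is at most
\[
\Big(\frac{\vb}U\Big)^\beta+\frac1{2\delta}\Big(\frac{\vb}U\Big)^\gamma\Big(\frac{v_H}U\Big)^\beta .
\]
This bound decreases in $U$, and it vanishes as $k\to1$ for any fixed $U>\sqrt{\vb v_H}$. Hence $W_0(Q)\to\sqrt{\vb v_H}$.

Finally, as $k\to1$ we have $\rho^*\to\infty$, and $\underline\lambda\to0$ by \eqref{eq:quad}. So eventually (b) applies and $\uu_\rho(\underline\lambda)\ge\hu(\rho)$. The limit of $W_\rho(Q)$ exceeds $\hu(\rho)$ in both cases. Together with (a), this gives $W_\rho^{\rm fair}(Q)\to\hu(\rho)$.
\end{proof}

With little congestion, then, a fair system can realize the fraction $\rho/(\rho+2\delta)$ of buyers' gain from perfect information, and no more. The discrimination risked by going further is severe. Suppose $U\ge\hu(\rho)+2\varepsilon$ for a fixed $\varepsilon>0$. For $k$ close to one, \eqref{eq:NT} fails at
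\[
\hat\lambda=\Big(\frac{\hu(\rho)+\varepsilon}{\hu(\rho)+2\varepsilon}\Big)^{1/(1-k)}.
\]
Every member of the group trapped in Theorem \ref{thm:trap}, however well rated, then trades at a rate that is exponentially small in $1/(1-k)$.

\subsection{Expiring Ratings}

The systems in Theorem \ref{thm:implement} are elaborate because they must reproduce an arbitrary target. A platform that only wants to exclude discrimination can use a much simpler one.

\begin{prop}\label{prop:expire}
In the baseline case, modify the CKZ rule so that rating $G$ reverts to $B$ at rate $\rho$. This system has no discriminatory equilibrium, for any $Q$ and any group sizes, if and only if $\rho\ge\rho^*$.
\end{prop}

\begin{proof}
Consider a steady state with payoff $U$. There must be a positive flow between the ratings. Otherwise an occupied rating would have type distribution $\pi$, attract buyers, and send sellers to the other rating. So both ratings are occupied and $x_B>0$.

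The balance equation $\delta P_{HG}=(\delta+\alpha x_G+\rho)P_{LG}$ gives $V_G=\hu(\alpha x_G+\rho)>0$. Thus $x_G$ solves
\begin{equation}\label{eq:xG}
x_G^{-1/\gamma}\,\hu(\alpha x_G+\rho)=U.
\end{equation}
Let $\mu_j:=P_{Hj}/P_j$. Stationarity gives
\[
P_B\,\mu_B\,\alpha x_B=P_G\big(\rho+\alpha x_G(1-\mu_G)\big),\qquad P_B\big(\tfrac12-\mu_B\big)=P_G\big(\mu_G-\tfrac12\big).
\]
Hence $\mu_B=1/(2+Cx_B)$, where $C>0$ depends only on $x_G$. So $V_B$ decreases from $\vb$ as $x_B$ rises from zero, and \eqref{eq:opt} has exactly one solution $x_B$. Steady states with payoff $U$ therefore correspond one to one to the solutions of \eqref{eq:xG}. Different solutions give different outcomes, because $G$ has the longer queue.

The left side of \eqref{eq:xG} is a rescaling of $\uu_\rho$. If $\rho\ge\rho^*$, it is strictly decreasing by \eqref{eq:quad}, so all groups must be in the same steady state. If $\rho<\rho^*$, some $U$ admits two solutions. Assigning them to two groups, and letting $Q$ be the total demand, gives a discriminatory equilibrium.
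\end{proof}

To apply this rule, the platform needs to know neither the number of buyers, nor the groups, nor the review probability $\alpha$. It needs only an upper bound on $\rho^*$.

\subsection{Scope of the Results}

Like CKZ, we study steady states with a fixed price and long-lived sellers. We make no claim about transition paths or about the stability of the equilibria in Theorem \ref{thm:trap}. Implementation in Theorem \ref{thm:implement} is approximate in the outcome, although uniqueness and equal treatment are exact on the prescribed range of market sizes. The construction uses knowledge of the primitives and may need long individual histories. How much of it can be achieved with short careers or with a bounded number of records remains open.

\newpage
\end{document}
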